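\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}

\title{Modular fusion categories with missing twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a Chevalley--Warning theorem for modular fusion categories: if some $p^\mathrm{th}$ root of unity, for a prime $p$, is not the twist of a simple object, then the power of $p$ dividing the global dimension is bounded in terms of the number of distinct twists. Hence a finite set of roots of unity contains the twists of infinitely many modular fusion categories if and only if it contains all $p^\mathrm{th}$ roots of unity for some prime $p$. We also strengthen rank-finiteness: only finitely many modular fusion categories have a given number of distinct twists and a given number of simple objects of trivial twist.
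\end{abstract}

\section{Introduction}

The twists $\theta_X$ of a modular fusion category $\C$ generalize the values of a nondegenerate quadratic form on a finite abelian group, with the global dimension $D$ in the role of the order of the group. They are the eigenvalues of the $T$-matrix, whose order $N$ is the Frobenius--Schur exponent of $\C$ \cite{NS07}. The Cauchy theorem of Bruillard, Ng, Rowell and Wang \cite[Theorem 3.9]{BNRW} says that $D$ and $N$ have the same prime divisors, and it is the basis of their proof that there are finitely many modular fusion categories of each rank. It does not limit the power to which a prime $p$ divides $D$, and the doubles of elementary abelian $p$-groups show that $N$ alone cannot. These doubles have the whole group $\mu_p$ of $p^\mathrm{th}$ roots of unity as their twists. We show this is the only obstruction. \emph{If a single element of $\mu_p$ is not a twist of $\C$, then the $p$-part of $D$ is bounded in terms of $N$} (Theorem \ref{main}), and hence in terms of the number of distinct twists. For metric groups this is the classical fact that quadratic forms in many variables represent everything they can at $p$. The theorem assumes neither unitarity nor integrality, and it assumes nothing at the other primes.

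Schopieray \cite{Sch} studied modular fusion categories with at most three distinct twists, extending the classification for $N=2$ by Wan and Wang \cite{WW}. He observed from the resulting lists that only finitely many have an \emph{incomplete} set of twists, i.e.\ a proper subset of $\mu_N$, and noted that this fails for four twists. Theorem \ref{main} gives the statement which holds for any number of twists. \emph{A finite set of roots of unity contains the twists of infinitely many modular fusion categories if and only if it contains $\mu_p$ for a prime $p$} (Theorem \ref{criterion}). In particular, there are infinitely many incomplete categories of exponent $N$ exactly when $N$ is composite and $N\neq4$ (Corollary \ref{exponents}). When $N$ has two prime divisors they can be taken to be prime categories, which answers the question posed in \cite{Sch}.

Our second result allows all of $\mu_N$ to occur. Call a simple object a \emph{boson} if its twist is $1$. \emph{There are finitely many modular fusion categories with at most $k$ distinct twists and at most $r$ bosons} (Theorem \ref{bosons}). Rank-finiteness has the same conclusion but assumes a bound on the multiplicity of every eigenvalue of $T$.

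Both results bear on the problem of which congruence representations of $\SL(2,\Z)$ come from modular fusion categories, where eigenvalues of high multiplicity are a known difficulty (see the introduction of \cite{Sch}). For example, take any finite list of irreducible congruence representations whose $t$-spectra together contain no coset of any $\mu_p$. By Theorem \ref{criterion}, only finitely many of their nonnegative integer combinations are realizable.

The proof of Theorem \ref{main} attaches a lattice $K_x$ to each rational slope $x$ on the torus, with $K_0$ the fusion ring, and shows that $K_xK_y\subset K_{x+y}$. The idea behind this inclusion is due to Bantay \cite{Ban}, who expressed traces of periodic mapping classes through modular data by viewing their mapping tori as Seifert manifolds. The case $x+y=0$ is closely related to the generalized Frobenius--Schur indicators of Ng and Schauenburg \cite{NS10}. The new step is a descent on the level, which compares this additive structure with the periodicity given by the congruence subgroup theorem. Theorem \ref{bosons} is much shorter and rests on an inequality of Evertse \cite{Ev}. Sums of $S$-units were brought into the subject in \cite{BNRW}, and Evertse's inequality was recently used by Li \cite{Li} to bound dimension by rank.

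These are finiteness theorems and not classifications. The bound in Theorem \ref{main} is effective except in the case treated in Section \ref{caseII}, and the bound in Theorem \ref{bosons} is ineffective. We do not know whether the two results have the following common generalization.

\begin{question}
In an infinite family of modular fusion categories of fixed exponent, must there be a prime $p$ such that every element of $\mu_p$ occurs as a twist with unbounded multiplicity?
\end{question}

Section \ref{secmod} constructs the lattices, and Section \ref{seccong} describes the representations of $\SL(2,\Z/p^a\Z)$ which omit an eigenvalue. Theorem \ref{main} is proved in Section \ref{secmain} and the finiteness theorems in Section \ref{secfixed}. The Diophantine input is in Appendix \ref{app}. Figure \ref{fig:notation} lists the symbols used throughout.

\begin{figure}[H]
\centering
\begin{equation*}
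\begin{array}{|c|c|}
\hline \text{Notation} & \text{Meaning} \\\hline\hline
\mathcal{O}(\C),\ \one & \text{isomorphism classes of simple objects, and the tensor unit}\\
d_X,\ \theta_X,\ D & \text{dimension and twist of }X,\text{ and global dimension of }\C\\
s,t,\ \rho & \text{normalized modular data, and the representation they define}\\
N,\ n & \text{orders of }T\text{ and }t\\
n=qn' & q\text{ a power of the prime }p,\text{ and }n'\text{ coprime to }p\\
\mu_m,\ \zeta_m & \text{group of }m^\mathrm{th}\text{ roots of unity, and }\exp(2\pi i/m)\\
\A & \text{ring of all algebraic integers}\\
\p,\ v_\p & \text{prime of }\A\text{ over }p,\text{ and its valuation with }v_\p(p)=1\\
1_\X & \text{indicator function of }\X\subset\mathcal{O}(\C)\\
K_x,\ K & \text{lattice of slope }x,\text{ and the fusion ring }K_0\\\hline
\end{array}
\end{equation*}
\caption{Recurring notation}\label{fig:notation}
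\end{figure}

\section{Modular fusion categories}\label{secmod}

All categories are over $\mathbb{C}$, and definitions can be found in \cite{EGNO}. Let $\C$ be a modular fusion category. Put $s=S/\sqrt{D}$ and $t=t_\one T$, where $t_\one^{-1}$ is a cube root of the multiplicative central charge $\xi$. Both matrices are symmetric and unitary, $t$ has finite order $n$, and the numbers $s_{\one,X}=d_X/\sqrt{D}$ are real and nonzero. They define a representation $\rho$ of $\SL(2,\Z)$ by
\[
\mathfrak{s}=\begin{bmatrix}0&-1\\1&0\end{bmatrix}\mapsto s,\qquad \mathfrak{t}=\begin{bmatrix}1&1\\0&1\end{bmatrix}\mapsto t.
\]
We use the following facts from \cite{NS10} and \cite[Theorem II and Remark 4.5]{DLN}. One has $N\mid n\mid 12N$, the dimensions $d_X$ lie in $\Z[\zeta_N]$, and $\rho$ factors through $\SL(2,\Z/n\Z)$ with matrix entries in $\Q(\zeta_n)$. For $a$ coprime to $n$, the element $\dd_a=\mathrm{diag}(a,a^{-1})$ acts by a signed permutation matrix, and the automorphism $\sigma_a:\zeta_n\mapsto\zeta_n^a$ satisfies
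\begin{equation}\label{galois}
\sigma_a(s)=\rho(\dd_a)s.
\end{equation}

\subsection{Lattices of functions}

Give the space of functions $\mathcal{O}(\C)\to\mathbb{C}$ the inner product $\langle f,f'\rangle=\sum_Ws_{\one,W}^2f(W)\overline{f'(W)}$. The functions $e_Y=1_{\{Y\}}/s_{\one,Y}$ are an orthonormal basis, and we let $\SL(2,\Z)$ act by $\rho$ in this basis. Thus
\[
(ge_Y)(W)=\rho(g)_{W,Y}/s_{\one,W},
\]
and $\mathfrak{t}$ acts as multiplication by the function $t_\one\theta$. By the Verlinde formula the functions $\mathfrak{s}e_Y$ multiply pointwise according to the fusion rules, and $\mathfrak{s}e_\one$ is the constant function $1$.

For $x\in\Q\cup\{\infty\}$, choose $g\in\SL(2,\Z)$ with $g\infty=x$ and define
\[
K_x=\sum_{Y\in\mathcal{O}(\C)}\A\cdot ge_Y.
\]
Upper triangular matrices modulo $n$ permute the $e_Y$ up to roots of unity. So $K_x$ depends only on the image of $x$ in $\mathbb{P}^1(\Z/n\Z)$. In particular $K_x=K_\infty$ if $n$ divides the denominator of $x$. The lattice $K:=K_0$ is the fusion ring over $\A$, and its elements take values in $\A$. We have
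\[
gK_x=K_{gx},\qquad K_{x+j}=\theta^jK_x\quad(j\in\Z),\qquad\overline{K_x}=K_{-x},
\]
where the last equality holds because $\overline{s}=s^{-1}$ and $\overline{t}=t^{-1}$.

\subsection{Seifert manifolds}

We use the Reshetikhin--Turaev theory of $\C$ \cite[Chapter IV]{Tur}; see \cite{Han} for its values on Seifert manifolds. Changes of framing multiply invariants by powers of $\xi$ and of twists, which are roots of unity.

Let $P$ be a disc with $k$ holes, and view $P\times S^1$ as a cobordism from $k$ tori to one. Identify the state space of each torus with our space of functions so that $e_Y$ is the solid torus whose meridian is the fiber $S^1$ and whose core is colored by $Y$. Up to a root of unity, $ge_Y$ is then the colored solid torus of slope $g\infty$. Here slope $a/b$ means that the meridian runs $b$ times along $\partial P$ and $a$ times along the fiber. Filling all boundary tori with slope $0$ gives $S^2\times S^1$ with colored fibers, whose invariant is a fusion multiplicity. Therefore \emph{$P\times S^1$ acts as pointwise multiplication of $k$ functions}.

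\begin{proposition}\label{product}
If $x,y\in\Q$, then $K_xK_y\subset K_{x+y}$.
\end{proposition}

\begin{proof}
Let $g_1\infty=x$, $g_2\infty=y$ and $g_3\infty=x+y$. Since the $g_3e_Y$ are an orthonormal basis, we must show that $\langle(g_1e_{Y_1})(g_2e_{Y_2}),g_3e_{Y_3}\rangle\in\A$. Up to a root of unity, this number is the invariant of a closed Seifert manifold over $S^2$ with three colored fibers. The outer slope is the sum of the inner slopes, so the Euler number is zero. Hence there is a surface transverse to all fibers \cite[Section 2.1]{Hat}. The manifold is then the mapping torus of a periodic map of this surface, and the colored fibers are orbits of marked points. Its invariant is, up to a root of unity, the trace of the induced operator on the state space of the marked surface. A power of this operator is a product of twists and a power of $\xi$. So the operator has finite order, and its trace lies in $\A$.
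\end{proof}

From now on $p$ is a prime dividing $n$, and $n=qn'$ as in Figure \ref{fig:notation}.

\begin{corollary}\label{integral}
\begin{enumerate}
\item Every function in every $K_x$ takes values in $\A$.
\item Suppose the denominator of $x\in\Q$ is divisible by $n'$ and coprime to $p$, and the denominator of $y\in\Q$ is divisible by $q$ and coprime to $n'$. Then $s_{\one,W}f(W)f'(W)\in\A$ for all $f\in K_x$, $f'\in K_y$ and $W\in\mathcal{O}(\C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) we may take $x\in\Q$, as $K_\infty=K_{1/n}$. If $f\in K_x$ and $j\geq1$ satisfies $jx\in n\Z$, then $f^j\in K$. For (2), the denominator of $x+y$ is divisible by $n$, so $ff'\in K_\infty$.
\end{proof}

The next lemma is how the $p$-part of $D$ will be detected.

\begin{lemma}\label{unit}
For each prime $\p$ over $p$ there exist $g\in\SL(2,\Z)$ and $W\in\mathcal{O}(\C)$ such that the denominator of $g\infty$ is divisible by $n'$ and coprime to $p$, and $\sqrt{D}\,\rho(g)_{W,\one}$ is a $\p$-unit.
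\end{lemma}

\begin{proof}
Choose a multiple $\ell\geq2$ of $n'$ coprime to $p$, and a power $k\geq2$ of $p$ such that $d_Y^k\equiv d_Y\pmod\p$ for all $Y$. The exterior of the $(\ell,k)$ torus knot fibers over the circle. The fiber $\Sigma$ has one boundary component and interior $\{z_1^\ell+z_2^k=1\}$, and the monodromy is freely isotopic to $h(z_1,z_2)=(\zeta_\ell z_1,\zeta_kz_2)$. Let $h_Y$ be the operator induced by the monodromy on the state space of $\Sigma$ with boundary color $Y$. It has finite order. The $j$-fold cyclic cover of the knot exterior is the mapping torus of $h^j$. In the basis of solid tori with meridian $\partial\Sigma$, its vector is a root of unity times
\[
Z_j=\sum_Y\Tr(h_Y^j)e_Y.
\]
Filling the exterior along the meridian of the knot gives $S^3$, whose invariant is $1/\sqrt{D}$. So $\sum_Yd_Y\Tr(h_Y)$ is a root of unity. Raising it to the power $k$ modulo $\p$ shows that $\sum_Yd_Y\Tr(h_Y^k)$ is a $\p$-unit. If $n'\mid j$, then $\theta^j\equiv1\pmod\p$. Hence
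\begin{equation}\label{punit}
\sqrt{D}\,\langle Z_k,\theta^j\rangle=\sum_Yd_Y\theta_Y^{-j}\Tr(h_Y^k)\quad\text{is a $\p$-unit for all }j\in n'\Z.
\end{equation}

The map $h^k(z_1,z_2)=(\zeta_\ell^kz_1,z_2)$ has order $\ell$, and its quotient is a disc. It acts freely except at $k$ fixed points, all with the same rotation angle. Its mapping torus is therefore a Seifert manifold over the disc with $k$ exceptional fibers of a common slope $x$ of denominator $\ell$, and $\partial\Sigma$ has slope $kx$. Let $g\infty=x$ and $\nu=ge_\one$. Computing the vector of this manifold in both ways gives $\nu^k=g'Z_k$ up to a root of unity, for some $g'\in\SL(2,\Z)$ with $g'\infty=kx$.

The bottom row of $g'$ is $\pm(\ell,d)$ with $d$ coprime to $\ell$. Choose $j\in n'\Z$ such that $\ell j+d$ is a nonzero multiple of $q$. It is coprime to $n'$. The function $\nu'=\overline{g'\theta^j}$ lies in $K_y$ for $y=-g'j$, which has denominator $|\ell j+d|$. By unitarity, (\ref{punit}) is a root of unity times
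\[
\sqrt{D}\,\langle\nu^k,g'\theta^j\rangle=\sum_Wd_W\,\nu(W)^{k-1}\cdot s_{\one,W}\nu(W)\nu'(W).
\]
By Corollary \ref{integral}, each of $d_W$, $\nu(W)$ and $s_{\one,W}\nu(W)\nu'(W)$ lies in $\A$. So for some $W$ all three are $\p$-units, and $d_W\nu(W)=\sqrt{D}\,\rho(g)_{W,\one}$.
\end{proof}

\section{Congruence subgroup representations}\label{seccong}

This section concerns only the finite group $G=\SL(2,\Z/q\Z)$. Let $u,w\in G$ be the images of $\mathfrak{t},\mathfrak{s}$, let $B$ be the upper triangular subgroup, and let $\Gamma(m)$ be the kernel of reduction modulo $m$. Fix $\tau\in\mu_q$ and $1\neq\zeta\in\mu_p$. Call a unitary representation of $G$ \emph{admissible} if $\tau\zeta$ is not an eigenvalue of $u$. Let $\Pi_1$ be the projection onto the $\tau$-eigenspace of $u$, and let $\Pi$ be the projection onto the sum of the eigenspaces with eigenvalue in $\tau\mu_p$:
\begin{equation}\label{proj}
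\Pi_1=\frac1q\sum_{j\in\Z/q\Z}\tau^{-j}u^j,\qquad\Pi=\frac pq\sum_{j\in p\Z/q\Z}\tau^{-j}u^j.
\end{equation}
In an admissible representation $\sum_j(\tau\zeta)^{-j}u^j=0$, so $\Pi=-\frac pq\sum_{p\nmid j}(\tau\zeta)^{-j}u^j$. For a unit $j$ and $b=-1/j$, matrix multiplication gives $w^{-1}u^jw=u^b\dd_bwu^b$. Therefore, in an admissible representation,
\begin{equation}\label{bruhat}
w^{-1}\Pi wv=-\frac pq\sum_{b\in(\Z/q\Z)^\times}(\tau\zeta)^{1/b}\tau^b\,u^b\dd_bwv\qquad\text{whenever }uv=\tau v.
\end{equation}

\begin{lemma}\label{order}
If $\tau$ is an eigenvalue of $u$ in an admissible representation, then $\tau^p=1$, or $p=2$ and $\tau^8=1$.
\end{lemma}

\begin{proof}
As $\dd_bu\dd_b^{-1}=u^{b^2}$, each $\tau^{b^2}$ is an eigenvalue. If $\tau$ has order $p^k$ with $k\geq2$, and $k\geq4$ when $p=2$, then $\tau\zeta=\tau^{1+ip^{k-1}}$ for some $i$, and $1+ip^{k-1}$ is the square of a unit modulo $p^k$.
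\end{proof}

\begin{lemma}\label{deep}
Suppose $p\geq5$ and $\tau^p=1$. If $U$ is an irreducible admissible representation on which $\Gamma(p)$ acts nontrivially, then $\Pi w\Pi=0$ on $U$.
\end{lemma}

\begin{proof}
Let $p^k$, $k\geq2$, be the level of $U$. The trace form identifies the characters of $\Gamma(p^{k-1})/\Gamma(p^k)\cong\mathfrak{sl}_2(\F_p)$ with matrices $X\in\mathfrak{sl}_2(\F_p)$. So $U=\bigoplus U_X$, with $X$ running over one nonzero adjoint orbit. Here $\Pi$ projects onto the fixed vectors of $u^p$, and it preserves each $U_X$. Suppose $\Pi U_X\neq0$. Then $u^{p^{k-1}}$ acts trivially on $U_X$, so $X$ is upper triangular. If the diagonal of $X$ were nonzero, its conjugates by $1,u,\ldots,u^{p-1}$ would be distinct. A nonzero vector of $\Pi U_X$ would then generate the regular representation of $\langle u\rangle/\langle u^p\rangle$, which has $\tau\zeta$ as an eigenvalue. So $\Pi U$ involves only strictly upper triangular $X$, and $w\Pi U$ only strictly lower triangular $X$. These spaces are orthogonal.
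\end{proof}

\begin{lemma}\label{beta}
Suppose $p\leq3$ or $\tau\zeta\neq1$. There exist $\beta\in\overline{\Q}[B]$ and $\beta'\in\overline{\Q}[G]$ such that, for every vector $v$ of an admissible representation with $uv=\tau v$,
\[
\Pi_1wv=\beta\,w^{-1}\Pi wv\qquad\text{and}\qquad\Pi wv=\beta'\,\Pi_1wv.
\]
\end{lemma}

\begin{proof}
Let $U$ range over the irreducible admissible representations with $V:=\Pi_1U\neq0$. Consider the operators $A=\Pi_1w$ and $H=\Pi_1w^{-1}\Pi w$ on $V$. Then $H$ is self-adjoint and
\begin{equation}\label{positive}
\langle Hv,v\rangle=\|\Pi wv\|^2\geq\|Av\|^2.
\end{equation}
It suffices to show that $\ker A\subset\ker H$, and that $A=\gamma H$ for a linear combination $\gamma$ of diagonal matrices which does not depend on $U$. Indeed, we can then take $\beta=\gamma\Pi_1$. Moreover $\Pi w\Pi_1$ then vanishes on the kernel of $\Pi_1w\Pi_1$ in each $U$. So it is a left multiple of $\Pi_1w\Pi_1$ in the corresponding product of matrix algebras, which gives $\beta'$. By Lemma \ref{order} there are two cases.

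Suppose $\tau^{24}=1$. Then $\tau^{b^2}=\tau$ for all units $b$, so each $\dd_b$ commutes with $\Pi_1$. By (\ref{bruhat}), $H=\gamma_0A$ with $\gamma_0=-\frac pq\sum_b(\tau\zeta)^{1/b}\tau^{2b}\dd_b$. Hence $\ker A\subset\ker H$. In the group algebra of the diagonal subgroup, let $\epsilon$ be the self-adjoint idempotent supported on the characters which vanish on $\gamma_0$, and choose $\gamma$ with $\gamma\gamma_0=1-\epsilon$. Then $\epsilon H=0$, so $H\epsilon=0$, so $A\epsilon=0$ by (\ref{positive}). Since $A^*=\dd_{-1}A$, also $\epsilon A=(A^*\epsilon)^*=0$. Thus $A=\gamma\gamma_0A=\gamma H$.

Otherwise $p\geq5$, and both $\tau$ and $\tau\zeta$ have order $p$. By Lemma \ref{deep}, $A=H=0$ unless $U$ is a representation of $\SL(2,\F_p)$. The irreducible representations of dimensions $p-1$, $p$ and $p+1$ have every nontrivial element of $\mu_p$ as an eigenvalue \cite[Section 5.2]{FH}. So $U$ is the even or odd part of the Weil representation on functions on $\F_p$ in which $u$ acts by $\tau^{z^2}$. In both parts $V$ is a line, $H=1$, and $A$ is a nonzero multiple of $\tau^2\pm\tau^{-2}\neq0$. As $\dd_{-1}$ acts on the two parts by opposite signs, a combination $\gamma$ of $1$ and $\dd_{-1}$ has the required property.
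\end{proof}

\section{Omitting a root of unity of prime order}\label{secmain}

This section is the proof of our main result.

\begin{theorem}\label{main}
For each $N\in\Z_{\geq1}$ there is a constant $b$ with the following property. Let $\C$ be a modular fusion category of Frobenius--Schur exponent $N$ and let $p$ be a prime. If some $p^\mathrm{th}$ root of unity is not the twist of any simple object of $\C$, then $v_\p(D)\leq b$ for all primes $\p$ over $p$.

If $p\leq3$, or if $p$ does not divide the order of $\xi$, then $b$ can be taken to be effective and to depend only on the $p$-part of $N$.
\end{theorem}

\begin{note}
The second statement applies to the double of every spherical fusion category, since there $\xi=1$. Some dependence on $N$ is necessary. For odd $p$, the metric group $\Z/p^{2j}\Z$ with quadratic form $\zeta_{p^{2j}}^{z^2}$ has no twist of order $p$, and $D=N=p^{2j}$.
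\end{note}

If $p\nmid N$, then $v_\p(D)=0$ by \cite[Theorem 3.9]{BNRW}. So assume $p\mid N$, and let $\zeta\in\mu_p$ be the missing twist. Regard $G$ as a factor of $\SL(2,\Z/n\Z)=G\times\SL(2,\Z/n'\Z)$. Let $\tau$ and $\theta_p$ be the $p$-parts of $t_\one$ and $\theta$, so that $u$ acts as multiplication by $\tau\theta_p$. For a given $N$ there are finitely many triples $(n,\tau,\zeta)$, and we fix one.

The $G$-module generated by $e_\one$ is admissible, because a $u$-eigenvector in it with eigenvalue $\tau\zeta$ would be a $T$-eigenvector with eigenvalue $\zeta$. The vector $v:=w^{-1}\cdot1=w^{-1}\mathfrak{s}e_\one$ is the image of $e_\one$ under an element of $\SL(2,\Z/n'\Z)$. So $uv=\tau v$, and $v$ also generates an admissible $G$-module. Put
\[
\X=\{W:\theta_p(W)^p=1\},\qquad\X_1=\{W:\theta_p(W)=1\},\qquad\varphi=w^{-1}\cdot1_\X.
\]
Then $\Pi$ and $\Pi_1$ are multiplication by $1_\X$ and $1_{\X_1}$. In particular $\Pi wv=1_\X$ and $\Pi_1wv=1_{\X_1}$.

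\subsection{Descent on the level}

Identify $\mathbb{P}^1(\Z/q\Z)$ with the points of $\mathbb{P}^1(\Z/n\Z)$ which are $0$ modulo $n'$. Each is represented by a rational number in $(n'/q)\Z$. For $m\mid q$, and with $x,x'$ ranging over $\mathbb{P}^1(\Z/q\Z)$, define
\[
K_x(m)=\bigcap_{x'\equiv x\bmod m}K_{x'},\qquad J(m)=K_0(m),
\]
\[
M(m)=\sum_xK_x(m),\qquad M_\infty(m)=\sum_{x\equiv\infty\bmod p}K_x(m).
\]
By Proposition \ref{product}, $J(m)$ is an ideal of $K$, and $J(q)=K$. Since $gK_x(m)=K_{gx}(m)$ for $g\in G$, the module $M(m)$ is stable under $G$, and $M_\infty(m)$ is stable under $B$. The gain of a factor $p$ in the second part of the next lemma drives the proof.

\begin{lemma}\label{power}
Let $e=pq^2$ and $f\in K_x(m)$. Then $f^e\in J(m)$. If $p\mid m$ and $x\equiv\infty\pmod p$, then $f^e\in J(m/p)$.
\end{lemma}

\begin{proof}
Represent $x$ in $(n'/pq)\Z$, so that $ex\in n\Z$. If $\delta\in\Q$ and $f\in K_{x+\delta}$, then Proposition \ref{product} gives
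\[
f^e\in K_{(e-1)x}K_{x+\delta}\subset K_{ex+\delta}=K_\delta.
\]
For the first claim with $m>1$, let $\delta$ range over $mn'\Z$. These represent all points congruent to $0$ modulo $m$. For $m=1$ the function $f$ already lies in the ideal $J(1)$.

For the second claim, $p$ divides the denominator of $x$. So $x+\delta\equiv x$ in $\mathbb{P}^1(\Z/m\Z)$ for all $\delta\in(m/p)n'\Z$, which proves the claim when $m>p$. When $m=p$ we may take $x=n'/(pq)$. Then $x+\delta\equiv\infty\pmod p$ for all $\delta\in(n'/q)\Z$, and these $\delta$ represent all of $\mathbb{P}^1(\Z/q\Z)$.
\end{proof}

Call a quantity \emph{bounded} if it is bounded independently of $\C$, given $(n,\tau,\zeta)$. For a function $f$ and an $\A$-module $L$, write $f\sqsubset L$ if $cf\in L$ for a bounded positive integer $c$. Outside of Section \ref{caseII}, all bounds will be effective and depend only on $q$.

\begin{lemma}\label{monic}
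Suppose $p\mid m$ and $f\sqsubset M_\infty(m)+M(m/p)$. Then
\[
f^d+a_1f^{d-1}+\cdots+a_d=0
\]
for some $a_i\sqsubset J(m/p)$, where $d$ depends only on $q$. If $f=1_\mathcal{Y}$ is an indicator function, there exists $y\sqsubset J(m/p)$ with $y=1$ on $\mathcal{Y}$.
\end{lemma}

\begin{proof}
By Lemma \ref{power}, $cf=f_1+\cdots+f_k$ with $k=2|\mathbb{P}^1(\Z/q\Z)|$ and all $f_i^e\in J(m/p)$. The function $cf$ is a root of
\[
\prod_{\omega\in\mu_e^k}(Z-\omega_1f_1-\cdots-\omega_kf_k).
\]
The non-leading coefficients are polynomials over $\A$ in $f_1^e,\ldots,f_k^e$ without constant term, so they lie in $J(m/p)$. For the last claim take $y=-\sum_ia_i$.
\end{proof}

We will prove the following statement for every $m\mid q$, by descending induction.
\begin{equation}\tag{$\mathrm{H}_m$}
\text{There exists }y\sqsubset J(m)\text{ such that }y=1\text{ on }\X.
\end{equation}
For $m=q$ take $y=1$.

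\begin{lemma}\label{finish}
If $(\mathrm{H}_1)$ holds, then $v_\p(D)$ is bounded.
\end{lemma}

\begin{proof}
We have $cy\in J(1)\subset K_{n'/q}$ and $y(\one)=1$. Take $g$ and $W$ from Lemma \ref{unit}. The slopes $g^{-1}\infty$ and $g\infty$ have the same denominator. Apply Corollary \ref{integral}(2) to the functions $g^{-1}e_W$ and $cy$, evaluated at $\one$. This gives $c\,\rho(g^{-1})_{\one,W}\in\A$. Taking the complex conjugate, $c\,\rho(g)_{W,\one}\in\A$. Hence $v_\p(\sqrt{D})\leq v_\p(c)$.
\end{proof}

\begin{lemma}\label{seed}
Suppose $p\mid m$ and $(\mathrm{H}_m)$ holds. Then $w^{\pm1}(f1_\X)\sqsubset M_\infty(m)$ for all $f\sqsubset K$. In particular $\varphi\sqsubset M_\infty(m)$.
\end{lemma}

\begin{proof}
We have $f1_\X=\Pi(fy)$ and $fy\sqsubset J(m)$. By (\ref{proj}), $\Pi$ involves only the $u^j$ with $p\mid j$. For these, $w^{\pm1}u^jJ(m)=K_{wj}(m)$ with $wj\equiv\infty\pmod p$.
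\end{proof}

It remains to deduce $(\mathrm{H}_{m/p})$ from $(\mathrm{H}_m)$. We assume $(\mathrm{H}_m)$ and separate two cases.

\subsection{$p\leq3$ or $\tau\zeta\neq1$}\label{caseI}

By Lemma \ref{beta}, $1_{\X_1}=\beta\varphi$ and $1_\X=\beta'1_{\X_1}$, with $\beta$ and $\beta'$ independent of $\C$. Since $M_\infty(m)$ is stable under $B$, Lemma \ref{seed} gives $1_{\X_1}\sqsubset M_\infty(m)$. By Lemma \ref{monic} there is $y'\sqsubset J(m/p)$ with $y'=1$ on $\X_1$. Then
\[
1_\X=\beta'\,\Pi_1y'\sqsubset M(m/p),
\]
because $M(m/p)$ contains $J(m/p)$ and is stable under $G$. A second application of Lemma \ref{monic} gives $(\mathrm{H}_{m/p})$.

If $p\geq5$ does not divide the order of $\xi$, then $\tau=1$ and we are in this case. As $q$ divides $12N$, this proves the second statement of Theorem \ref{main}.

\subsection{$p\geq5$ and $\tau\zeta=1$}\label{caseII}

Here the admissible representations are those without $u$-fixed vectors. They include the cuspidal representations of $\SL(2,\F_p)$, and Lemma \ref{beta} is not available. Instead we show that $\varphi$ is a polynomial function on a fixed variety of dimension at most one.

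By Lemma \ref{deep}, $1_\X=\Pi wv$ is the $\Gamma(p)$-invariant component of $wv$. So $\varphi$ is the $\Gamma(p)$-invariant component of $v$, and $u\varphi=\tau\varphi$. For $W\in\X$ write $\tau\theta_p(W)=\tau^{x(W)}$ with $x(W)\in\F_p$. Admissibility gives $x(W)\neq0$.

For $b\in(\Z/q\Z)^\times$ let $\eta_b=\dd_b\cdot1$. It lies in $K$, because $\dd_b$ fixes the slope $0$. By (\ref{galois}),
\[
\eta_b(W)=\sigma_b(s_{\one,W})/s_{\one,W},
\]
where $\sigma_b$ acts trivially on $\mu_{n'}$. This is an algebraic integer of norm $1$, hence a unit of $\Z[\zeta_n]$. Also $\eta_1=1$ and $\sigma_a(\eta_b)=\eta_{ab}/\eta_a$. Since $\eta_b1_\X=\dd_b\cdot1_\X$, the restriction of $\eta_b$ to $\X$ depends only on $b$ modulo $p$. Each $W\in\X$ thus gives a vector $\eta(W)=(\eta_b(W))_{b\in\F_p^\times}$.

For such a vector and $k\in\F_p$, put $\hat\eta(k)=\sum_{b\in\F_p^\times}\tau^{bk}\eta_b$. Applied to $\varphi$, Equation (\ref{bruhat}) reads $\varphi=-\sum_{b\in\F_p^\times}\tau^bu^b\dd_b\cdot1_\X$. Using $\dd_au^b=u^{a^2b}\dd_a$, we obtain
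\begin{equation}\label{fourier}
(\dd_a\varphi)(W)=-\hat\eta(a^{-1}+ax)\qquad\text{for }W\in\X,\ \eta=\eta(W),\ x=x(W).
\end{equation}
On the other hand $\dd_a\varphi$ is a $u$-eigenvector with eigenvalue $\tau^{a^{-2}}$. So it is supported on those $W\in\X$ with $a^2x(W)=1$. The numbers $k=a^{-1}+ax$ with $a^2x\neq1$ are exactly those for which $k^2-4x$ is a nonzero square. Hence $\hat\eta$ is supported on
\[
E_x=\{k\in\F_p:k^2-4x\text{ is zero or a nonsquare}\}.
\]

By Lemma \ref{units}, $\eta(W)$ lies in a variety $\mathcal{V}_{x(W)}$ which does not depend on $\C$. Each $\mathcal{V}_x$ consists of finitely many points and at most one line $L_x=\{\alpha_x+\lambda\alpha'_x\}$. A line occurs only when $x$ is a square. The vectors $\alpha_x$ and $\alpha_x'$ are supported on the squares and nonsquares respectively, and $\hat\alpha_x$ and $\hat\alpha_x'$ both have support exactly $E_x$.

Let $R$ be the coordinate ring over $\overline{\Q}$ of the disjoint union $\bigsqcup_x\{x\}\times\mathcal{V}_x$. Let $R_0\subset R$ be the subring of polynomials in $\eta$ alone. For $a\in\F_p^\times$, let $F_a\in R$ equal $-\hat\eta(2/a)$ where $x=a^{-2}$, and $0$ elsewhere. Let $I$ be the ideal generated by all the $F_a$.

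\begin{lemma}\label{glue}
For every $j\geq1$ we have $F_1\in R_0+I^j$.
\end{lemma}

\begin{proof}
Since $2/a\in E_{a^{-2}}$, the function $F_a$ is nonconstant on $L_{a^{-2}}$. So the zero set $Z$ of $I$ is finite, and it suffices to find $\Phi\in R_0$ which agrees with $F_1$ to high order at each point of $Z$. The function $F_1$ vanishes identically near every point of $Z$ which is not on $\{1\}\times L_1$. That line contains at most one point of $Z$. If it contains none, take $\Phi=0$. Otherwise call the point $(1,\eta^*)$.

We claim there is no $x\neq1$ with $(x,\eta^*)\in Z$ and $\eta^*\in L_x$. Suppose there were. Restricting $\eta^*$ to the squares gives $\alpha_x=\alpha_1$, so $E_x=E_1$. Now $E_1=\{z+z^{-1}:z\in\F_{p^2},\ z^{p+1}=1\}$, and each element other than $\pm2$ comes from two values of $z$. As $\sum_z(z+z^{-1})^2=2(p+1)=2$ in $\F_p$, we find $\sum_{k\in E_1}k^2=5$. Since $E_x=\sqrt{x}\,E_1$, this gives $5x=5$, so $p=5$ and $x=4$. But then $(1,\eta^*),(4,\eta^*)\in Z$ force $\hat\eta^*$ to vanish at $\pm2$ and $\pm1$, which is all of $E_1$. So $\eta^*=0$, contradicting $\eta^*_1=1$.

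Choose a polynomial $Q(\eta)$ which equals $1$ to high order at $\eta^*$ and vanishes to high order at all other $\eta$-coordinates of points of $Z$. Put $\Phi=-\hat\eta(2)Q(\eta)$. It agrees with $F_1$ to high order at $(1,\eta^*)$ and at the points of $Z$ with $\eta\neq\eta^*$. By the claim, each remaining point $(x,\eta^*)$ of $Z$ is isolated, and both $\Phi$ and $F_1$ vanish there.
\end{proof}

Evaluate an element of $R$ at $W\in\X$ through the point $(x(W),\eta(W))$, and extend by zero outside $\X$. By (\ref{fourier}), $F_a$ evaluates to $\dd_a\varphi$. Since $\eta_b\in K$, a fixed element of $R$ evaluates to a function $\sqsubset K[\theta_p]$, and a fixed element of $R_0$ evaluates to $f1_\X$ with $f\sqsubset K$.

By Lemma \ref{seed}, $\dd_a\varphi\sqsubset M_\infty(m)$. As also $\dd_a\varphi\sqsubset K[\theta_p]$, the equation of Lemma \ref{monic} shows that
\[
(\dd_a\varphi)^d\sqsubset J(m/p)K[\theta_p]=\sum_ju^jJ(m/p)\subset M(m/p).
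\]
By Lemma \ref{glue} with $j=dp$, we can write $F_1=\Phi+\sum_aQ_aF_a^d$, where $\Phi\in R_0$ and $Q_a\in R$ do not depend on $\C$. Evaluating gives $\varphi=f1_\X+f'$ with $f\sqsubset K$ and $f'\sqsubset M(m/p)$. Now apply $w$ and use Lemma \ref{seed}:
\[
1_\X=w\varphi=w(f1_\X)+wf'\sqsubset M_\infty(m)+M(m/p).
\]
Lemma \ref{monic} gives $(\mathrm{H}_{m/p})$. With Lemma \ref{finish}, this completes the proof of Theorem \ref{main}.

\section{Fixed number of distinct twists}\label{secfixed}

We first record two standard reductions. Write $\mathcal{N}$ for the norm from $\Q(\zeta_N)$ to $\Q$.

\begin{lemma}\label{reduce}
The exponent $N$ is bounded in terms of the number of distinct twists. For fixed $N$ and bounded $\mathcal{N}(D)$, there are finitely many modular fusion categories up to equivalence.
\end{lemma}

\begin{proof}
If an eigenvalue $\lambda$ of $t$ has order $m$, then $\lambda^{a^2}$ is an eigenvalue for every $a\in(\Z/m\Z)^\times$. The number of squares in this group tends to infinity with $m$, which gives the first claim. All conjugates of $D$ are at least $1$, so they are at most $\mathcal{N}(D)$. Each $d_X^2$ is a totally positive algebraic integer, so the mean of its conjugates is at least $1$. Thus the rank is at most $\mathcal{N}(D)$, and \cite[Theorem 3.1]{BNRW} applies.
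\end{proof}

\subsection{Incomplete sets of twists}

\begin{theorem}\label{criterion}
Let $\Theta$ be a finite set of roots of unity. There are infinitely many inequivalent modular fusion categories whose twists all lie in $\Theta$ if and only if $\mu_p\subset\Theta$ for some prime $p$. The primes which divide the dimensions of these categories to unbounded powers are exactly those with $\mu_p\subset\Theta$.
\end{theorem}

\begin{proof}
The double of $\mathrm{Vec}_{(\Z/p\Z)^k}$ has set of twists $\mu_p$ and dimension $p^{2k}$. Conversely, $\Theta$ bounds $N$, so Theorem \ref{main} bounds $v_\p(D)$ whenever $\mu_p\not\subset\Theta$. If this holds for all $p$, then $\mathcal{N}(D)$ is bounded, since its prime divisors divide $N$. Now apply Lemma \ref{reduce}.
\end{proof}

\begin{example}\label{frobenius}
Let $N=p^am$ with $a\geq1$, $m>1$ and $p\nmid m$. Put $A=\Z[\zeta_m]/p^a\Z[\zeta_m]$ and $G_k=A^k\rtimes\mu_m$. Each $1-\omega$ with $1\neq\omega\in\mu_m$ is invertible in $A$. So $G_k$ is a Frobenius group of exponent $N$, and the order of each element divides $p^a$ or $m$. The double of $\mathrm{Vec}_{G_k}$ therefore has Frobenius--Schur exponent $N$ and no twist of order $N$.

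This double is prime. By \cite[Theorem 1.3]{NNW}, a factorization would give proper normal subgroups $H,H'$ which centralize each other and satisfy $HH'=G_k$. One of them, say $H$, contains some $g\notin A^k$, and hence contains $[g,A^k]=A^k$. The centralizer of $H$ is then trivial, so $H'=1$ and $H=G_k$, a contradiction. This answers the question in \cite{Sch} affirmatively.
\end{example}

\begin{corollary}\label{exponents}
There are infinitely many modular fusion categories of Frobenius--Schur exponent $N$ whose twists form a proper subset of $\mu_N$ if and only if $N$ is composite and $N\neq4$.
\end{corollary}

\begin{proof}
Finiteness for $N=1$ and prime $N$ follows from Theorem \ref{criterion}, and for $N=4$ from \cite[Theorems 5.1 and 5.3]{Sch}. If $N$ has two prime divisors, use Example \ref{frobenius}. Finally let $N=p^a\neq4$ with $a\geq2$. Take the metric group with form $\zeta_N^{z^2}$ on $\Z/N\Z$ for odd $p$, and on $\Z/(N/2)\Z$ for $p=2$. Its product with the double of $\mathrm{Vec}_{(\Z/p\Z)^k}$ has twists $\zeta_N^{z^2+jN/p}$. These exponents are all squares modulo $p$, or modulo $4$ when $p=2$, so the set of twists is incomplete.
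\end{proof}

\subsection{Few bosons}

\begin{theorem}\label{bosons}
For all $k,r\in\Z_{\geq1}$, there are finitely many modular fusion categories, up to equivalence, with at most $k$ distinct twists and at most $r$ isomorphism classes of simple objects of trivial twist.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce} we may fix $N$, and it suffices to bound $\mathcal{N}(D)$. If $N=1$ the rank is at most $r$, so let $N>1$. For $j\in\Z$,
\[
\frac{1}{\sqrt{D}}\sum_Xd_X^2\theta_X^j=\sqrt{D}\,\langle\theta^j,\mathfrak{s}e_\one\rangle=(\mathfrak{s}^{-1}\theta^j)(\one),
\]
which lies in $\A$ by Corollary \ref{integral}(1). Let $D_1$ be the sum of $d_X^2$ over the bosons. Summing over $j$ modulo $N$ gives $ND_1/\sqrt{D}\in\A$.

Let $\mathcal{S}$ be the set of primes of $\Q(\zeta_N)$ dividing $N$, with absolute values normalized as in Appendix \ref{app}. By the Cauchy theorem $D$ is an $\mathcal{S}$-unit, and hence so are its divisors $d_X^2$ \cite[Proposition 8.14.6]{EGNO}. The divisibility just proved gives
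\[
\prod_{\mathfrak{q}\in\mathcal{S}}|D_1|_\mathfrak{q}\leq\mathcal{N}(N)\,\mathcal{N}(D)^{-1/2}.
\]
On the other hand, $D_1$ is a sum of at most $r$ positive integral $\mathcal{S}$-units. One of them is $d_\one^2=1$, and all their conjugates are at most $\mathcal{N}(D)$. Theorem \ref{evertse} with $\varepsilon=1/4$ bounds the same product below by $C\,\mathcal{N}(D)^{-1/4}$, where $C>0$ depends only on $N$ and $r$. Thus $\mathcal{N}(D)$ is bounded.
\end{proof}

\begin{note}
The bound on the number of twists cannot be dropped, since a metric group of prime order has only one boson.
\end{note}

\appendix

\section{Sums of units}\label{app}

For a prime $\mathfrak{q}$ of a number field, put $|a|_\mathfrak{q}=(\mathrm{Norm}\,\mathfrak{q})^{-\mathrm{ord}_\mathfrak{q}(a)}$. We use three known results. The first is a special case of \cite[Theorem 2]{Ev}.

\begin{theorem}[Evertse]\label{evertse}
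Let $\mathcal{S}$ be a nonempty finite set of primes of a number field $L$, let $r\geq1$ and let $\varepsilon>0$. There exists $C>0$ with the following property. If $a_1,\ldots,a_r\in L$ are integral $\mathcal{S}$-units with no vanishing nonempty subsum, and all their conjugates have absolute value at most $H$, then
\[
\prod_{\mathfrak{q}\in\mathcal{S}}|a_1+\cdots+a_r|_\mathfrak{q}\geq C\,H^{-\varepsilon}\prod_{\mathfrak{q}\in\mathcal{S}}\max_i|a_i|_\mathfrak{q}.
\]
\end{theorem}

\begin{theorem}[Laurent \cite{Lau}]\label{laurent}
Let $Y$ be a closed subvariety of $(\overline{\Q}^\times)^k$ and let $\Lambda$ be a finitely generated subgroup. Then $Y\cap\Lambda$ is covered by finitely many translates of subtori, each contained in $Y$.
\end{theorem}

\begin{theorem}[Tao \cite{Tao}]\label{tao}
A nonzero function $\alpha:\F_p\to\mathbb{C}$ with Fourier transform $\hat\alpha$ satisfies $|\mathrm{supp}\,\alpha|+|\mathrm{supp}\,\hat\alpha|\geq p+1$.
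\end{theorem}

The last two give the description of the vectors $\eta(W)$ used in Section \ref{caseII}, whose notation we keep. Vectors indexed by $\F_p^\times$ are extended by zero to $\F_p$.

\begin{lemma}\label{units}
Let $x\in\F_p^\times$. Let $\mathcal{U}_x$ be the set of vectors $\eta=(\eta_b)_{b\in\F_p^\times}$ of units of $\Z[\zeta_n]$ such that $\eta_1=1$, $\sigma_a(\eta_b)=\eta_{ab}/\eta_a$ for all $a,b$, and $\mathrm{supp}\,\hat\eta\subset E_x$. Then $\mathcal{U}_x$ is contained in the union $\mathcal{V}_x$ of a finite set and at most one line $\{\alpha_x+\lambda\alpha'_x:\lambda\in\overline{\Q}\}$. If the line is present, then $x$ is a square, $\alpha_x$ is supported on the squares, $\alpha_x'$ is supported on the nonsquares, and $\mathrm{supp}\,\hat\alpha_x=\mathrm{supp}\,\hat\alpha'_x=E_x$.
\end{lemma}

\begin{proof}
Let $L$ be the linear space of vectors with $\mathrm{supp}\,\hat\eta\subset E_x$. The set $E_x$ has $(p+3)/2$ elements if $x$ is a square, and $(p+1)/2$ otherwise. By Theorem \ref{tao}, a nonzero $\alpha\in L$ has at least $(p-1)/2$ nonzero entries. Equality forces $x$ to be a square and $\mathrm{supp}\,\hat\alpha=E_x$.

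By Theorem \ref{laurent}, $\mathcal{U}_x$ is covered by finitely many translates $\eta^0H$ of subtori, each contained in $L\cap\{\eta_1=1\}$. Consider one which contains infinitely many points of $\mathcal{U}_x$. Partition $\F_p^\times$ by putting $b$ and $b'$ together when the corresponding coordinates restrict to the same character of $H$. There are at least two parts. By linear independence of characters, the restriction of $\eta^0$ to each part lies in $L$. So there are exactly two parts, each of size $(p-1)/2$.

On $\mathcal{U}_x\cap\eta^0H$, the ratio $\eta_b/\eta_{b'}$ is constant exactly when $b$ and $b'$ lie in the same part. Since $\sigma_a(\eta_b/\eta_{b'})=\eta_{ab}/\eta_{ab'}$, the partition is invariant under multiplication by $\F_p^\times$. Its parts are therefore the squares and the nonsquares. Let $\alpha_x$ and $\alpha'_x$ be the two restrictions of $\eta^0$. Then $\eta^0H$ lies on the line $\{\alpha_x+\lambda\alpha_x'\}$. This line is unique, because two nonproportional vectors of $L$ supported on the same part would have a nonzero combination of smaller support.
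\end{proof}

\end{document}
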